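\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\ddeg}{\operatorname{ddeg}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\uni}{\operatorname{uni}}
\newcommand{\T}{\mathcal{T}}

\title[The $q$-tCDE Property and Its Converse]{On Order Ideals of Minuscule Posets: The $q$-tCDE Property and Its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rush proved uniformly that all toggle-symmetric distributions on the order ideals of a minuscule poset give the same expected down-degree.  Defant, Hopkins, Poznanovi\'c, and Propp verified a $q$-analogue case by case.  We prove the $q$-analogue uniformly and express the expectation through the inverse of the quantum Cartan matrix.

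Our main result is the converse.  If neither $q$ nor $q^{-1}$ is an algebraic integer, then the minuscule posets are the only connected posets with this property.  For rational $q$, the hypothesis is necessary as well as sufficient.  The proof constructs a Dynkin diagram from the poset and makes no appeal to the classification of minuscule posets.
\end{abstract}

\maketitle

\section{Introduction}

A numerical coincidence shared by the minuscule posets raises two questions.  Can it be explained without their classification?  And does it distinguish them from all other posets?  This article answers both questions for the $q$-analogue of the coincidence of down-degree expectations.

The coincidence was discovered for products of two chains by Chan, L\'opez Mart\'in, Pflueger, and Teixidor i Bigas \cite{Chan}.  Chan, Haddadan, Hopkins, and Moci \cite{Chan2} extended it to all toggle-symmetric distributions, and Reiner, Tenner, and Yong \cite{RTY} placed it in the general setting of \textit{coincidental down-degree expectations (CDE)}.  Hopkins \cite{Hopkins} introduced the \textit{toggle-CDE (tCDE)} property and checked it for each minuscule poset, after which Rush \cite{Rush} gave a uniform proof.  Their theorem has no converse, since many non-minuscule skew and shifted shapes have the same property \cite{Chan2, Hopkins}.

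Defant, Hopkins, Poznanovi\'c, and Propp \cite{DHPP} later introduced a parameter $q$ and showed, again case by case, that the coincidence persists for minuscule posets.  Hopkins, Lazar, and Linusson \cite{HLL} recast this result in probabilistic terms and used it to $q$-enumerate barely set-valued tableaux and plane partitions.  We show that the $q$-analogue has a uniform proof, and that it does have a converse, even for a single value such as $q = 3/2$.

\subsection{Toggling and the $q$-tCDE property}

Throughout, $P$ is a finite nonempty poset, $J(P)$ is its lattice of order ideals, and $q$ is a positive real number.  We write $[k] := 1 + q + \cdots + q^{k-1}$.  For $p \in P$ and $I \in J(P)$, let $\T_p^+(I)$ be $1$ if $p$ is minimal in $P \setminus I$ and $0$ otherwise.  Let $\T_p^-(I)$ be $1$ if $p$ is maximal in $I$ and $0$ otherwise.  We say that $p$ is \textit{togglable} in $I$ if one of these values is $1$.  The \textit{down-degree} function on $J(P)$ is $\ddeg = \sum_{p} \T_p^-$.

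\begin{df}
A probability distribution $\mu$ on $J(P)$ is \textit{$q$-toggle-symmetric} \cite{HLL} if $\mathbb{E}(\mu; \T_p^+) = q \, \mathbb{E}(\mu; \T_p^-)$ for all $p \in P$.  The lattice $J(P)$ is \textit{$q$-tCDE} if $\mathbb{E}(\mu; \ddeg)$ is the same for all such $\mu$.
\end{df}

The case $q = 1$ is the tCDE property.  Our main theorem is the following.

\begin{thm} \label{main}
Suppose that neither $q$ nor $q^{-1}$ is an algebraic integer, and let $P$ be a connected poset.  Then $J(P)$ is $q$-tCDE if and only if $P$ is minuscule.

If instead $q$ or $q^{-1}$ is a positive integer, then $J(P)$ is $q$-tCDE for some connected poset $P$ that is not minuscule.
\end{thm}

This covers every transcendental $q$ and settles every rational $q$.  The two implications rest on separate theorems, both valid for all $q > 0$.

\subsection{Minuscule Posets}

Let $\mathfrak{g}$ be a simply laced complex simple Lie algebra with Dynkin diagram $\Gamma$ and Cartan matrix $C$.  Set $t := q^{1/2}$.  The \textit{quantum Cartan matrix} $C(t)$ is obtained from $C$ by replacing each diagonal entry with $t + t^{-1}$.  It is positive definite because $t + t^{-1} \geq 2$.

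\begin{thm} \label{formula}
Let $\lambda = \omega_o$ be a minuscule weight of $\mathfrak{g}$, where $o \in \Gamma$, and let $P_{\lambda}$ be its minuscule poset.  Then every $q$-toggle-symmetric distribution $\mu$ on $J(P_{\lambda})$ satisfies
\[ \mathbb{E}(\mu; \ddeg) = t^{-1} \left( C(t)^{-1} \right)_{oo}. \]
\end{thm}

At $q = 1$, the right-hand side is $2 (\lambda, \lambda) / \Omega^2$, where $\Omega$ is the length of a root, so we recover Theorem 1.7 of Rush \cite{Rush}.  For a product of chains of sizes $m$ and $n$, it is $[m][n]/[m+n]$.  That the expectation is independent of $\mu$ is the result of \cite{DHPP} recalled above; our contributions here are the formula and the uniform proof.  The proof deforms that of Rush, with the weights of the representation replaced by vectors that record ranks, in the manner of the $q$-characters of Frenkel and Reshetikhin \cite{FR}.

\subsection{Weightings}

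To state the theorem behind the converse, we recall that the $q$-tCDE property amounts to a linear identity (Lemma~\ref{certificate}).

\begin{df}
A \textit{$q$-weighting} of $P$ is a pair of functions $u, b \colon P \rightarrow \mathbb{R}$ such that $u_p + q b_p = 1$ for all $p \in P$ and
\begin{equation} \label{weighting}
\sum_{p \in P} \left( u_p \T_p^- + b_p \T_p^+ \right) = c
\end{equation}
for some constant $c$.  It is \textit{nondegenerate} if $u_p \neq 0$ and $b_p \neq 0$ for all $p \in P$.
\end{df}

\begin{thm} \label{rigid}
Let $q > 0$ be arbitrary.  A connected poset that admits a nondegenerate $q$-weighting is minuscule.
\end{thm}

In particular, for every connected non-minuscule poset with $J(P)$ tCDE, one of the coefficients in \eqref{weighting} must vanish.  Theorem~\ref{main} follows because a coefficient can vanish only when $q$ or $q^{-1}$ is an algebraic integer.

The closest antecedent of Theorem~\ref{rigid} known to us is due to Proctor \cite{Proctor2}.  He characterized minuscule posets by the solvability of a different linear system, which concerns order ideal cardinality in place of down-degree.  The local conditions that we derive in Proposition~\ref{diamond} are a self-dual form of his $d$-complete axioms \cite{Proctor3}.  The method of labeling such a poset by a tree is also his; see Stembridge \cite{Stembridge2} and Strayer \cite{Strayer} for the general theory.  We give that last step in full.

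We do not classify the posets with degenerate weightings.  Thus we leave open exactly which irrational algebraic integers $q$ admit non-minuscule examples.  Some do, as Remark~\ref{plastic} shows.

\subsection{Applications}

Theorem~\ref{formula} supplies a uniform proof of the identity behind the homomesy of antichain cardinality under $q$-rowmotion \cite{DHPP} and the barely set-valued enumerations of \cite{HLL}.

Theorem~\ref{main} yields a characterization of minuscule posets in which $q$ does not appear.  Let $\Psi$ be the \textit{Fon-Der-Flaass action}, or \textit{rowmotion}: the permutation of $J(P)$ that sends $I$ to the order ideal generated by the minimal elements of $P \setminus I$.  Call a function on $J(P)$ \textit{affine} if it is a constant plus a linear combination of the antichain indicators $\T_p^-$.

\begin{cor} \label{affine}
A connected poset is minuscule if and only if $\ddeg \circ \Psi^j$ is affine for every integer $j$.
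\end{cor}

Section 2 collects the background on minuscule heaps and translates \eqref{weighting} into local equations.  Sections 3 and 4 prove Theorems~\ref{formula} and \ref{rigid}, respectively.  Section 5 deduces Theorem~\ref{main} and Corollary~\ref{affine}.

\section{Minuscule Heaps and Weightings}

\subsection{Minuscule Heaps}

Let $\mathfrak{g}$ be a complex simple Lie algebra with simple roots $\alpha_i$, fundamental weights $\omega_i$, and Weyl group $W$.  A nonzero dominant weight $\lambda$ is \textit{minuscule} if the weights of the irreducible representation $V^{\lambda}$ form the single orbit $W \lambda$.  Equivalently, $(\lambda, \alpha^{\vee}) \in \lbrace -1, 0, 1 \rbrace$ for every root $\alpha$ (Bourbaki \cite{Bourbaki}, VIII.7.3).

Order $W \lambda$ by setting $\nu \leq \nu'$ if $\nu - \nu'$ is a sum of simple roots, possibly empty.  Then $W \lambda \cong J(P_{\lambda})$ for a unique poset $P_{\lambda}$, and the posets so obtained are the \textit{minuscule posets}.  Each of them arises from a simply laced $\mathfrak{g}$ (cf.\ \cite{Proctor} and \cite{Rush}, Remark 1.8).

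We use the following facts about the heap labeling.  Parts (a) and (b) come from Proctor \cite{Proctor} and Stembridge \cite{Stembridge, Stembridge2}.  Part (c) is Lemma 3.2 of Rush \cite{Rush}, which rests on Rush--Shi \cite{RushShi}.

\begin{prop} \label{heap}
Let $\mathfrak{g}$ be simply laced, let $\lambda = \omega_o$ be minuscule, and let $P = P_{\lambda}$.  There is a labeling $\ell \colon P \rightarrow \Gamma$, with fibers $P^i := \ell^{-1}(i)$, such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The poset $P$ is ranked and has a least element, whose label is $o$ and whose rank we take to be $0$.
\item Each $P^i$ is a chain containing no covering relation of $P$.
\item For all $I \in J(P)$ and $i \in \Gamma$,
\begin{equation} \label{rushid}
\sum_{p \in P^i} \left( \T_p^+(I) - \T_p^-(I) \right) = \delta_{io} - \sum_{p \in I} C_{i, \ell(p)}.
\end{equation}
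\end{enumerate}
\end{prop}

\begin{rem} \label{onetoggle}
In any poset, two distinct elements that are togglable in the same order ideal either are incomparable or form a covering relation.  So (b) implies that at most one element of $P^i$ is togglable in any given order ideal.
\end{rem}

\subsection{Weightings}

The argument in the next lemma is standard; compare \cite{Hopkins}.

\begin{lem} \label{certificate}
The lattice $J(P)$ is $q$-tCDE if and only if $P$ admits a $q$-weighting.  In that case, the constant $c$ in \eqref{weighting} is the common expectation of $\ddeg$, and $c \geq 1/(1+q)$.
\end{lem}

\begin{proof}
Substituting $u_p = 1 - q b_p$ turns \eqref{weighting} into
\begin{equation} \label{ddegid}
\ddeg = c - \sum_{p \in P} b_p \left( \T_p^+ - q \T_p^- \right).
\end{equation}
So a $q$-weighting forces $\mathbb{E}(\mu; \ddeg) = c$ for all $q$-toggle-symmetric $\mu$.

Let $\uni_q$ be the distribution proportional to $q^{-|I|}$.  It has full support, and the pairing $I \leftrightarrow I \cup \lbrace p \rbrace$ shows that it is $q$-toggle-symmetric.  If a signed measure $\nu$ annihilates $1$ and every $\T_p^+ - q \T_p^-$, then $\uni_q + \varepsilon \nu$ is a $q$-toggle-symmetric distribution for small $\varepsilon$.  If $J(P)$ is $q$-tCDE, every such $\nu$ therefore annihilates $\ddeg$, and \eqref{ddegid} follows by linear algebra.

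Finally, $\ddeg \geq 1$ on nonempty order ideals, and $\uni_q(\varnothing) \leq 1/(1 + q^{-1})$.  Hence $c \geq 1/(1+q)$.
\end{proof}

\begin{rem} \label{duality}
If $(u, b)$ is a $q$-weighting of $P$, then $(qb, qu)$ is a $q^{-1}$-weighting of the dual poset.  We refer to this symmetry as \textit{duality}.
\end{rem}

Let $L(p)$ and $U(p)$ be the sets of lower and upper covers of $p$.  For $S \subseteq P$, set
\[ S^+ := \lbrace p \in P : L(p) = S \rbrace, \qquad S^- := \lbrace p \in P : U(p) = S \rbrace, \]
and abbreviate $\lbrace p \rbrace^{\pm}$ to $p^{\pm}$.  For nonempty $S$, let $L(S) := \bigcap_{p \in S} L(p)$ be the set of common lower covers of $S$.  We write $u(S) := \sum_{p \in S} u_p$, and likewise for $b$.

For an antichain $S$, let $\chi_S(I)$ be $1$ if $S \subseteq I$ and $0$ otherwise.  By triangularity, the $\chi_S$ form a basis for the functions on $J(P)$.  We have
\[ \T_p^+ = \chi_{L(p)} - \chi_{\lbrace p \rbrace}, \qquad \T_p^- = \chi_{\lbrace p \rbrace} + \sum_{\varnothing \neq S \subseteq U(p)} (-1)^{|S|} \chi_S. \]
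Hence, for arbitrary functions $u, b \colon P \rightarrow \mathbb{R}$,
\begin{equation} \label{expansion}
\begin{split}
\sum_{p} \left( u_p \T_p^- + b_p \T_p^+ \right) = b(\varnothing^+) & + \sum_{p} \left( u_p - b_p + b(p^+) - u(L(p)) \right) \chi_{\lbrace p \rbrace} \\ & + \sum_{|S| \geq 2} \left( b(S^+) + (-1)^{|S|} u(L(S)) \right) \chi_S.
\end{split}
\end{equation}
If $S$ is not an antichain, then $S^+$ and $L(S)$ are both empty.  We have proved the following.

\begin{lem} \label{local}
Functions $u, b$ with $u + qb = 1$ form a $q$-weighting if and only if
\begin{align}
u_p - b_p + b(p^+) & = u(L(p)) && \text{for all } p \in P, \label{single} \\
b(S^+) & = -(-1)^{|S|} u(L(S)) && \text{for all } S \subseteq P \text{ with } |S| \geq 2. \label{multi}
\end{align}
In that case, $c = b(\varnothing^+)$.
\end{lem}

\section{Proof of Theorem~\ref{formula}}

Let $P = P_{\lambda}$, labeled as in Proposition~\ref{heap}, and let $\lbrace e_i \rbrace$ be the standard basis of $\mathbb{R}^{\Gamma}$.  For $s > 0$ and $I \in J(P)$, define
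\[ v_s(I) := C(s)^{-1} e_o - \sum_{p \in I} s^{\rk(p) + 1} e_{\ell(p)}. \]
We need two lemmas.  The first deforms \eqref{rushid}, and the second deforms the fact that all weights in $W \lambda$ have the same length.

\begin{lem} \label{qweight}
For all $s > 0$, $I \in J(P)$, and $i \in \Gamma$,
\[ \left( C(s) v_s(I) \right)_i = \sum_{p \in P^i} s^{\rk(p)} \left( \T_p^+(I) - s^2 \, \T_p^-(I) \right). \]
\end{lem}

\begin{proof}
Both sides equal $\delta_{io}$ at $I = \varnothing$.  Suppose we enlarge $I$ by one element $p$, of label $j$ and rank $r$.  The left-hand side changes by $-s^{r+1} C(s)_{ij}$.

On the right-hand side, the term of $p$ contributes a change of $-\delta_{ij} (s^r + s^{r+2})$.  The term of another element changes only if it is an upper cover of $p$ that becomes togglable or a lower cover of $p$ that ceases to be togglable.  In both cases, the term increases by $s^{r+1}$.  So the total change is
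\[ -s^{r+1} \left( \delta_{ij} (s + s^{-1}) - N \right), \]
where $N$ is the number of such elements in $P^i$.  This number does not depend on $s$, and \eqref{rushid} gives $N = 2 \delta_{ij} - C_{ij}$.  The two changes therefore agree.
\end{proof}

\begin{lem} \label{norm}
The quantity $Q(I) := v_{1/t}(I)^{\mathsf{T}} \, C(t) \, v_t(I)$ equals $(C(t)^{-1})_{oo}$ for all $I \in J(P)$.
\end{lem}

\begin{proof}
The matrix $C(t) = C(1/t)$ is symmetric, so the claim holds at $I = \varnothing$.  Enlarge $I$ by one element $p$, of label $j$ and rank $r$.  By Remark~\ref{onetoggle} and Lemma~\ref{qweight}, we have $(C(s) v_s(I))_j = s^r$ for all $s$.  Hence $Q$ changes by
\[ -t^{r+1} \cdot t^{-r} - t^{-r-1} \cdot t^{r} + (t + t^{-1}) = 0. \qedhere \]
\end{proof}

We can now write down a $q$-weighting.  Set $u_p := 1 - q b_p$, where
\[ b_p := t^{\rk(p) - 1} \Bigg( \left( C(t)^{-1} \right)_{o, \ell(p)} - \sum_{p' \in P^{\ell(p)}, \ p' < p} t^{-\rk(p') - 1} \Bigg). \]
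Since $P^{\ell(p)}$ is a chain, the coordinate $v_{1/t}(I)_{\ell(p)}$ equals $t^{1 - \rk(p)} b_p$ if $\T_p^+(I) = 1$, and it equals $t^{1 - \rk(p)} b_p - t^{-\rk(p) - 1}$ if $\T_p^-(I) = 1$.  By Lemma~\ref{qweight},
\begin{align*}
Q(I) & = \sum_{p \in P} v_{1/t}(I)_{\ell(p)} \, t^{\rk(p)} \left( \T_p^+(I) - q \T_p^-(I) \right) \\
& = t \sum_{p \in P} \left( b_p \T_p^+(I) + u_p \T_p^-(I) \right).
\end{align*}
Lemma~\ref{norm} now shows that $(u, b)$ is a $q$-weighting with $c = t^{-1} (C(t)^{-1})_{oo}$.  Theorem~\ref{formula} follows from Lemma~\ref{certificate}. \qed

\section{Proof of Theorem~\ref{rigid}}

In this section, $P$ is connected and $(u, b)$ is a nondegenerate $q$-weighting of $P$.  We first determine the local structure of $P$, and then we build a Dynkin diagram from it.

\subsection{Tails}

Since no $u_p$ vanishes, \eqref{multi} has the following consequence:
\begin{equation} \label{star}
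\text{if } |S| \geq 2 \text{ and } |L(S)| = 1, \text{ then } S^+ \neq \varnothing.
\end{equation}
Certain configurations of covers therefore reproduce themselves higher up, which is impossible in a finite poset.

\begin{lem} \label{claw}
No element $z$ has distinct upper covers $p_1, p_2, p_3, p_4$ such that $L(\lbrace p_1, p_2 \rbrace) = L(\lbrace p_1, p_3 \rbrace) = \lbrace z \rbrace$.
\end{lem}

\begin{proof}
Suppose that $z$ is maximal among the counterexamples.  Each of the sets
\[ \lbrace p_1, p_2 \rbrace, \quad \lbrace p_1, p_3 \rbrace, \quad \lbrace p_1, p_3, p_4 \rbrace, \quad \lbrace p_1, p_2, p_4 \rbrace \]
has $z$ as its only common lower cover.  By \eqref{star}, these sets are $L(p_1')$, $L(p_2')$, $L(p_3')$, $L(p_4')$, in this order, for four distinct upper covers $p_j'$ of $p_1$.  Then $L(\lbrace p_1', p_2' \rbrace) = L(\lbrace p_1', p_3' \rbrace) = \lbrace p_1 \rbrace$.  So $p_1$ is a larger counterexample.
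\end{proof}

\begin{lem} \label{triple}
No element $z$ has three distinct upper covers any two of which have $z$ as their only common lower cover.
\end{lem}

\begin{proof}
Let $p_1, p_2, p_3$ be such covers.  By \eqref{star}, there exist elements $w_{12}$, $w_{13}$, $w_{23}$, $w_{123}$ with $L(w_K) = \lbrace p_j : j \in K \rbrace$.  Each of the sets
\[ \lbrace w_{12}, w_{13} \rbrace, \quad \lbrace w_{12}, w_{23} \rbrace, \quad \lbrace w_{12}, w_{23}, w_{123} \rbrace, \quad \lbrace w_{12}, w_{13}, w_{123} \rbrace \]
has exactly one common lower cover.  By \eqref{star} again, these are the sets of lower covers of four upper covers of $w_{12}$.  The first set meets the second and the third only in $w_{12}$, contradicting Lemma~\ref{claw}.
\end{proof}

\begin{df}
An \textit{upper tail} of $p$ of length $k \geq 1$ is a sequence $p = y_1, \ldots, y_k$ with $y_i^+ = \lbrace y_{i+1} \rbrace$ for $i < k$ and $y_k^+ = \varnothing$.  A \textit{lower tail} is defined in the same way, with $y_i^-$ in place of $y_i^+$.
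\end{df}

An element has at most one upper tail and at most one lower tail.

\begin{lem} \label{tail}
If $U(p) \neq p^+$, then $p$ has an upper tail.  If $L(p) \neq p^-$, then $p$ has a lower tail.
\end{lem}

\begin{proof}
Let $w \in U(p) \setminus p^+$.  Two distinct elements of $p^+$, together with $w$, would contradict Lemma~\ref{triple}, so $|p^+| \leq 1$.  If $p^+ = \varnothing$, we are done.  If $p^+ = \lbrace y \rbrace$, then $\lbrace y, w \rbrace^+ \neq \varnothing$ by \eqref{star}, so $U(y) \neq y^+$.  By induction from the top of $P$, the element $y$ has an upper tail, and hence so does $p$.  The second statement follows by duality.
\end{proof}

The lengths of tails are detected by the ratios
\[ d^+(p) := \frac{1 - u(L(p))}{b_p}, \qquad d^-(p) := \frac{1 - q \, b(U(p))}{u_p}. \]
For $y \in p^+$, we have $d^+(y) = q b_p / b_y \neq 0$.  Thus \eqref{single} may be rewritten as
\begin{equation} \label{fraction}
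d^+(p) = 1 + q - q \sum_{y \in p^+} \frac{1}{d^+(y)}.
\end{equation}
By induction on $k$, if $p$ has an upper tail of length $k$, then
\begin{equation} \label{tailvalue}
d^+(p) = \frac{[k+1]}{[k]} = q + \frac{1}{[k]}.
\end{equation}
Duality replaces $q$ with $q^{-1}$ and $d^+$ with $q^{-1} d^-$.  It follows that $d^-(p) = [k+1]/[k]$ if $p$ has a lower tail of length $k$.

\subsection{Diamonds}

The main obstacle in using \eqref{multi} is that the sum $b(S^+)$ might vanish through cancellation.  We exclude this with a positivity argument, for which we need a short lemma.

\begin{lem} \label{closure}
Suppose that $U(p) = p^+$, and that $L(L(r)) \neq \varnothing$ for all $r > p$ with $|L(r)| \geq 2$.  Then $L(r) \subseteq P_{\geq p}$ for all $r > p$.
\end{lem}

\begin{proof}
Let $r$ be a minimal counterexample.  It has a lower cover $z \geq p$, so $|L(r)| \geq 2$.  Since $U(p) = p^+$, we have $z \neq p$, and so $L(z) \subseteq P_{\geq p}$ by minimality.  A common lower cover of $L(r)$ belongs to $L(z)$.  Hence every element of $L(r)$ lies above $p$, a contradiction.
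\end{proof}

\begin{lem} \label{twins}
Let $S \subseteq P$ satisfy $S^+ \neq \varnothing$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $|S^+| \geq 2$, then $0 < d^+(p) \leq 1 + q$ for all $p \in S^+$.
\item We have $b(S^+) \neq 0$.  In particular, if $|S| \geq 2$, then $L(S) \neq \varnothing$.
\end{enumerate}
\end{lem}

\begin{proof}
We first note that (a) implies (b) for the same set $S$.  If $|S^+| = 1$, then $b(S^+) \neq 0$ by nondegeneracy.  Otherwise, $b_p d^+(p) = 1 - u(S)$ for all $p \in S^+$, so by (a) the nonzero numbers $b_p$ all have the same sign.  The last assertion of (b) then follows from \eqref{multi}.

We prove (a) by downward induction on the size of the order ideal generated by $S$.  Let $p, p' \in S^+$ be distinct.  If $U(p) \neq p^+$, then Lemma~\ref{tail} and \eqref{tailvalue} give the claim.  So assume that $U(p) = p^+$.  Then $\lbrace p, p' \rbrace^+ = \varnothing$, and \eqref{multi} for the set $\lbrace p, p' \rbrace$ gives $u(L(p)) = u(S) = 0$.

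For $r > p$, the set $L(r)$ generates a strictly larger order ideal than $S$ does, so (b) holds for $L(r)$.  By Lemma~\ref{closure}, every element of $K := P_{\geq p}$ other than $p$ has the same lower covers in $K$ as in $P$.  Since $u(L(p)) = 0$, the equations \eqref{single} and \eqref{multi} for the poset $K$ follow from those for $P$.  (An antichain of $K$ with at least two elements does not contain $p$.)

Thus $(u, b)$ restricts to a $q$-weighting of $K$, whose constant is $b_p$ by Lemma~\ref{local}.  Lemma~\ref{certificate} gives $b_p \geq 1/(1+q)$.  As $d^+(p) = 1/b_p$, this proves (a).
\end{proof}

\begin{lem} \label{least}
The poset $P$ has a least element.
\end{lem}

\begin{proof}
Let $p$ be minimal.  No set containing $p$ has a common lower cover, so $U(p) = p^+$ by Lemma~\ref{twins}(b).  By Lemmas~\ref{twins}(b) and \ref{closure}, the set $P_{\geq p}$ is closed under taking lower covers.  It is also closed under taking upper covers, and $P$ is connected, so $P_{\geq p} = P$.
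\end{proof}

We can now prove a converse to \eqref{tailvalue}.

\begin{lem} \label{recognize}
Let $S \subseteq P$ and $k \geq 0$.  Suppose that $d^+(p) \neq 0$ for all $p \in S^+$ and that
\[ \sum_{p \in S^+} \frac{1}{d^+(p)} = \frac{[k]}{[k+1]}. \]
If $k = 0$, then $S^+ = \varnothing$.  If $k \geq 1$, then $S^+$ consists of one element, which has an upper tail of length $k$.
\end{lem}

\begin{proof}
If $|S^+| \geq 2$, then the sum is at least $2/(1+q)$ by Lemma~\ref{twins}(a).  This is impossible, because
\[ 2[k+1] = (1+q)[k] + 1 + q^k > (1+q)[k]. \]
So $|S^+| \leq 1$, and $S^+$ is empty exactly when $k = 0$.  If $S^+ = \lbrace p \rbrace$, then $d^+(p) = [k+1]/[k]$, and \eqref{fraction} gives $\sum_{y \in p^+} 1/d^+(y) = [k-1]/[k]$.  We conclude by induction on $k$, applied to the set $\lbrace p \rbrace$.
\end{proof}

\begin{prop} \label{diamond}
Every $z \in P$ has at most two upper covers.  If it has two, then
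\begin{enumerate}[label=\textup{(\alph*)}]
\item $z$ is their only common lower cover;
\item there is exactly one element $z'$ with $L(z') = U(z)$;
\item $z$ has a lower tail and $z'$ has an upper tail, and these have the same length.
\end{enumerate}
Moreover, every element with at least two lower covers is $z'$ for a unique $z$.
\end{prop}

\begin{proof}
Let $y$ have at least two lower covers.  By Lemma~\ref{twins}(b), they have a common lower cover $z$.  If the assertions about $z$ are known, then $L(y) = U(z)$, so $y = z'$, and $z$ is unique by (a).  Hence the last statement follows from the others.

We prove the others for an element $r$, assuming them for all $z < r$.  The preceding paragraph applies to every $y$ with at least two lower covers such that $y \leq r$ or $y \in U(r)$.

\textit{Step 1: Upper covers of $r$.}  Each upper cover of $r$ either lies in $r^+$ or is $z'$ for some $z \in L(r)$ with $|U(z)| = 2$.  By (b), distinct covers of the second kind have distinct two-element sets of lower covers.  So any two upper covers of $r$ have $r$ as their only common lower cover.  Lemma~\ref{triple} gives $|U(r)| \leq 2$, and (a) holds.  From now on, assume that $X := U(r)$ has two elements.

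\textit{Step 2: The element $r$ has a lower tail.}  Suppose not.  Then there is a sequence $r = x_0, x_1, \ldots, x_j$, with $j \geq 0$, such that $x_i^- = \lbrace x_{i+1} \rbrace$ for $i < j$ and $|x_j^-| \geq 2$.  None of the $x_i$ has a lower tail, so $L(x_i) = x_i^-$ for all $i \leq j$ by Lemma~\ref{tail}.

In particular, $x_j$ has at least two lower covers.  Thus $x_j = z'$ for some $z < r$, and $x_j$ has an upper tail.  Since $x_i \in x_{i+1}^+$ for all $i < j$, this tail passes through $r$, and so $|r^+| \leq 1$.  On the other hand, $L(r) = r^-$ means that no lower cover of $r$ has two upper covers.  By Step 1, $r^+ = X$, a contradiction.

\textit{Step 3: The top of the diamond.}  Let $k$ be the length of the lower tail of $r$.  For $p \in X^+$, the relation $u + qb = 1$ gives
\[ b_p \, d^+(p) = 1 - u(X) = q \, b(X) - 1 = -u_r \, d^-(r) = -u_r \frac{[k+1]}{[k]}. \]
In particular, $d^+(p) \neq 0$.  Also, $b(X^+) = -u_r$ by \eqref{multi} and (a).  Dividing by $-u_r$, we obtain
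\[ \sum_{p \in X^+} \frac{1}{d^+(p)} = \frac{[k]}{[k+1]}. \]
Lemma~\ref{recognize} now gives (b) and (c).
\end{proof}

\subsection{The Dynkin Diagram}

The weighting plays no further role.  Let $o$ be the least element of $P$, and let $\Gamma$ be the set of $p \in P$ for which $P_{\leq p}$ is a chain.  The Hasse diagram of $\Gamma$ is a tree, which we also denote by $\Gamma$.  Let $C$ be the matrix with $C_{ii} = 2$, with $C_{ij} = -1$ for adjacent $i, j \in \Gamma$, and with all other entries $0$.

\begin{lem} \label{label}
There is a surjection $\ell \colon P \rightarrow \Gamma$ whose fibers $P^i$ are chains containing no covering relation of $P$, and for which \eqref{rushid} holds.
\end{lem}

\begin{proof}
For each $z$ with two upper covers, let $z = x_1, \ldots, x_k$ be the lower tail of $z$ and $z' = y_1, \ldots, y_k$ the upper tail of $z'$.  Set $\tau(y_i) := x_i$.

Every $p \notin \Gamma$ is $y_i$ for exactly one pair $(z, i)$: descending from $p$ through unique lower covers, the first element with two lower covers that we meet is $z'$.  Similarly, $x_i$ determines $(z, i)$, because $z$ is the first element with two upper covers that we meet on ascending from $x_i$.  Thus $\tau \colon P \setminus \Gamma \rightarrow P$ is a well-defined injection, and $\tau(p) < p$.

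Let $\ell(p)$ be the first term of the sequence $p, \tau(p), \tau^2(p), \ldots$ that lies in $\Gamma$.  Since $\tau$ is injective, each fiber of $\ell$ is a chain.

Set $N^+(p) := L(p) \sqcup p^+$ and $N^-(p) := U(p) \sqcup p^-$.  We claim that $\ell$ maps $N^+(p)$ bijectively onto the set of neighbors of $\ell(p)$ in $\Gamma$.  For $p \in \Gamma$, the set $N^+(p)$ is itself the set of neighbors of $p$.  For the general case, we make two observations.

First, $N^+(p)$ and $N^-(p)$ carry the same multiset of labels for every $p$.  Indeed, both contain $p^+ \sqcup p^-$, and $z \mapsto z'$ is a label-preserving bijection from $L(p) \setminus p^-$ to $U(p) \setminus p^+$.

Second, $N^+(y_i)$ and $N^-(x_i)$ carry the same multiset of labels.  Indeed, omitting terms with index $k+1$, we have
\begin{align*}
N^+(y_1) & = U(z) \sqcup \lbrace y_2 \rbrace, & N^-(x_1) & = U(z) \sqcup \lbrace x_2 \rbrace, \\
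N^+(y_i) & = \lbrace y_{i-1}, y_{i+1} \rbrace, & N^-(x_i) & = \lbrace x_{i-1}, x_{i+1} \rbrace \qquad (i \geq 2).
\end{align*}
Together, these observations reduce the claim for $p \notin \Gamma$ to the claim for $\tau(p)$, so it follows by induction.  In particular, the labels in a covering relation are adjacent, and hence distinct.

Finally, apply \eqref{expansion} with $b$ the indicator function of $P^i$ and $u = -b$.  The constant term is $\delta_{io}$.  The coefficient of $\chi_{\lbrace p \rbrace}$ is $b(N^+(p)) - 2 b_p$, which is $-C_{i, \ell(p)}$ by the claim.  For $|S| \geq 2$, Proposition~\ref{diamond} shows that $S^+$ and $L(S)$ are empty unless $S = U(z)$ for some $z$.  In that case, the coefficient of $\chi_S$ is $b_{z'} - b_z = 0$.  This proves \eqref{rushid}.
\end{proof}

It remains to identify $P$.  Let $n \in \mathbb{R}^{\Gamma}$ have coordinates $n_i := |P^i| > 0$.  Taking $I = P$ in \eqref{rushid} gives $(Cn)_i \geq \delta_{io}$ for all $i$.  For every $v \in \mathbb{R}^{\Gamma}$,
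\[ v^{\mathsf{T}} C v = \sum_{\text{edges } \lbrace i, j \rbrace} n_i n_j \left( \frac{v_i}{n_i} - \frac{v_j}{n_j} \right)^2 + \sum_{i \in \Gamma} \frac{(Cn)_i}{n_i} \, v_i^2. \]
Since $\Gamma$ is connected, $C$ is positive definite.  Hence $C$ is the Cartan matrix of a simply laced complex simple Lie algebra.

Set $\lambda := \omega_o$ and $\phi(I) := \lambda - \sum_{p \in I} \alpha_{\ell(p)}$.  The right-hand side of \eqref{rushid} is $(\phi(I), \alpha_i^{\vee})$.  By Remark~\ref{onetoggle}, this number lies in $\lbrace -1, 0, 1 \rbrace$.  Moreover, the simple reflection $s_i$ sends $\phi(I)$ to $\phi(I \triangle \lbrace p \rbrace)$ if some $p \in P^i$ is togglable in $I$, and it fixes $\phi(I)$ otherwise.  Every order ideal is obtained from $\varnothing$ by adding elements one at a time, so $\phi(J(P)) = W \lambda$.  As every root is $W$-conjugate to a simple root, $\lambda$ is minuscule.

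Since the $P^i$ are chains, $I \subseteq I'$ holds if and only if $|I \cap P^i| \leq |I' \cap P^i|$ for all $i$, that is, if and only if $\phi(I) \leq \phi(I')$.  So $\phi$ is an isomorphism $J(P) \rightarrow W \lambda$, and $P \cong P_{\lambda}$. \qed

\section{Proof of Theorem~\ref{main}}

Let $m$ be the order of $\Psi$, and let $(u, b)$ be a $q$-weighting of $P$.  Put $g := \sum_p b_p \T_p^-$.  Since $\T_p^+ = \T_p^- \circ \Psi$, equation \eqref{ddegid} reads $\ddeg = c + q g - g \circ \Psi$.  Telescoping gives
\begin{equation} \label{telescope}
\sum_{j=0}^{m-1} q^{m-1-j} \, \ddeg \circ \Psi^j = c \, [m] + (q^m - 1) \, g.
\end{equation}

\begin{lem} \label{integral}
If $b_p = 0$ for some $p$, then $q$ is an algebraic integer.  If $u_p = 0$ for some $p$, then $q^{-1}$ is an algebraic integer.
\end{lem}

\begin{proof}
Evaluate \eqref{telescope} at $P_{\leq p}$ and at $\varnothing$, and subtract:
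\[ (q^m - 1) \, b_p = \sum_{j=0}^{m-1} \left( \ddeg(\Psi^j(P_{\leq p})) - \ddeg(\Psi^j(\varnothing)) \right) q^{m-1-j}. \]
The right-hand side is a monic polynomial in $q$ with integer coefficients.  This proves the first statement, and the second follows by duality.
\end{proof}

We now assemble the proof of Theorem~\ref{main}.  If $P$ is minuscule, then $J(P)$ is $q$-tCDE by Theorem~\ref{formula}.  Conversely, let $P$ be connected with $J(P)$ $q$-tCDE, and suppose that neither $q$ nor $q^{-1}$ is an algebraic integer.  Then $P$ has a $q$-weighting by Lemma~\ref{certificate}.  It is nondegenerate by Lemma~\ref{integral}, so $P$ is minuscule by Theorem~\ref{rigid}.

For the last assertion, let $q$ be a positive integer, and let $P$ consist of an antichain of $q + 1$ elements with a greatest element adjoined.  Set $u = b = 1/(1+q)$ on the antichain, and set $u = 1$ and $b = 0$ on the greatest element.  Then \eqref{weighting} holds with $c = 1$, so $J(P)$ is $q$-tCDE.  But $P$ has no least element, so it is not minuscule.  The dual poset serves for $q^{-1}$. \qed

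\begin{rem} \label{plastic}
The same construction applies to any disjoint union of at least two minuscule posets whose constants $c$ sum to $1$.  For two chains of sizes $1$ and $2$, the condition is $1/[2] + [2]/[3] = 1$, that is, $q^3 = q + 1$.  So the equivalence in Theorem~\ref{main} also fails at some irrational algebraic integers.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{affine}]
If $P$ is minuscule, then it has a $q$-weighting for every $q > 0$, so the left-hand side of \eqref{telescope} is affine for every $q > 0$.  Interpolating at $m$ values of $q$ shows that each $\ddeg \circ \Psi^j$ is affine.

Conversely, suppose that each $\ddeg \circ \Psi^j$ is affine, and take $q = 3/2$.  The function
\[ f := \frac{1}{q^m - 1} \sum_{j=0}^{m-1} q^{m-1-j} \, \ddeg \circ \Psi^j \]
is affine and satisfies $q f - f \circ \Psi = \ddeg$.  Writing $f = f_0 + \sum_p b_p \T_p^-$, we obtain \eqref{ddegid} with $c = (q - 1) f_0$.  Hence $J(P)$ is $q$-tCDE, and $P$ is minuscule by Theorem~\ref{main}.
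\end{proof}

\begin{thebibliography}{99}

\bibitem{Bourbaki} N. Bourbaki, \textit{Lie Groups and Lie Algebras, Chapters 7--9}, Springer, 2005.

\bibitem{Chan2} M. Chan, S. Haddadan, S. Hopkins, and L. Moci, The expected jaggedness of order ideals, \textit{Forum Math. Sigma} \textbf{5} (2017).

\bibitem{Chan} M. Chan, A. L\'opez Mart\'in, N. Pflueger, and M. Teixidor i Bigas, Genera of Brill--Noether curves and staircase paths in Young tableaux, \textit{Trans. Amer. Math. Soc.} \textbf{370} (2018).

\bibitem{DHPP} C. Defant, S. Hopkins, S. Poznanovi\'c, and J. Propp, Homomesy via toggleability statistics, \textit{Comb. Theory} \textbf{3} (2023); arXiv:2108.13227.

\bibitem{FR} E. Frenkel and N. Reshetikhin, The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal{W}$-algebras, \textit{Contemp. Math.} \textbf{248} (1999).

\bibitem{Hopkins} S. Hopkins, The CDE property for minuscule lattices, \textit{J. Combin. Theory Ser. A} \textbf{152} (2017); arXiv:1606.06248.

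\bibitem{HLL} S. Hopkins, A. Lazar, and S. Linusson, On the $q$-enumeration of barely set-valued tableaux and plane partitions, \textit{European J. Combin.} \textbf{113} (2023); arXiv:2106.07418.

\bibitem{Proctor} R. A. Proctor, Bruhat lattices, plane partition generating functions, and minuscule representations, \textit{European J. Combin.} \textbf{5} (1984).

\bibitem{Proctor2} R. A. Proctor, A Dynkin diagram classification theorem arising from a combinatorial problem, \textit{Adv. Math.} \textbf{62} (1986).

\bibitem{Proctor3} R. A. Proctor, Dynkin diagram classification of $\lambda$-minuscule Bruhat lattices and of $d$-complete posets, \textit{J. Algebraic Combin.} \textbf{9} (1999).

\bibitem{RTY} V. Reiner, B. E. Tenner, and A. Yong, Poset edge densities, nearly reduced words, and barely set-valued tableaux, \textit{J. Combin. Theory Ser. A} \textbf{158} (2018).

\bibitem{Rush} D. B. Rush, On order ideals of minuscule posets III: The CDE property, arXiv:1607.08018.

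\bibitem{RushShi} D. B. Rush and X. Shi, On orbits of order ideals of minuscule posets, \textit{J. Algebraic Combin.} \textbf{37} (2013).

\bibitem{Stembridge} J. R. Stembridge, On the fully commutative elements of Coxeter groups, \textit{J. Algebraic Combin.} \textbf{5} (1996).

\bibitem{Stembridge2} J. R. Stembridge, Minuscule elements of Weyl groups, \textit{J. Algebra} \textbf{235} (2001).

\bibitem{Strayer} M. C. Strayer, Classifications of $\Gamma$-colored minuscule posets and $P$-minuscule Kac--Moody representations, \textit{Australas. J. Combin.} \textbf{81} (2021).

\end{thebibliography}

\end{document}
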